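# All quantum states of the Bianchi type-IX model in supergravity with a cosmological constant

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The Lorentz and supersymmetry constraints of $N=1$ supergravity with a cosmological constant $\Lambda$ are solved for the general, non-diagonal Bianchi type-IX model, with no Ansatz for the wave function. The smooth physical states correspond one-to-one to sets of four arbitrary symmetric functions of the three radii at fixed volume. This holds for either sign of $\Lambda$ and for every value of the factor-ordering parameter. The correspondence is holomorphic in the gravitino mass, so that every smooth state at $\Lambda=0$ continues to $\Lambda\neq0$. When $\Lambda\ne0$, a state is fixed by its components in the empty and filled fermion sectors.

PACS numbers: 04.60.Kz, 04.65.+e, 98.80.Qc

## I. INTRODUCTION

Homogeneous cosmologies are among the few settings in which the Dirac quantization of supergravity can be carried through. Only the Lorentz and supersymmetry constraints need be imposed, since the others arise in their anticommutators [1]. For Bianchi IX with $\Lambda=0$, the first states found lay in the empty and filled fermion sectors [2]. Cheng, D'Eath and Moniz [3] added a cosmological constant and concluded that no state survives. The same conclusion was reached for other models of class A [4].

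Csordás and Graham [5] then pointed out that these papers keep only two of the fifteen Lorentz-invariant amplitudes at each middle fermion level. For $\Lambda=0$ they obtained infinitely many states from a Wheeler–DeWitt equation. Cheng and D'Eath [6] found that six of the fifteen amplitudes are dynamical. Damour and Spindel [7] described the whole $\Lambda=0$ solution space in a gauge-fixed frame, by means of initial-value problems.

The solutions of [5–7] rely on conservation of fermion number, which a $\Lambda$-term destroys. The strongest result known to us for $\Lambda\neq0$ is that of Graham and Csordás [8]. They showed that the super-Chern–Simons wave function of Sano and Shiraishi [9] is exact in the homogeneous models, and that it yields five Bianchi-IX states. They expected more general solutions to exist, but did not construct them.

Here we determine all the smooth states for arbitrary $\Lambda$. They are labelled by four free functions of two variables. In Sec. II the constraints are shown to define a well-posed Cauchy problem, with the volume as time. In Sec. III they are rewritten in terms of differential forms on the space of radii. The conditions on the Cauchy data are solved in Sec. IV. Sec. V treats the limit $\Lambda\to0$ and some other consequences, and the results are discussed in Sec. VI.

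## II. THE QUANTUM CONSTRAINTS AND THEIR CAUCHY PROBLEM

The triad $e_i^a$ and the gravitino $\psi_i$ are taken to be constant in the left-invariant basis on $S^3$, and boosts are used to fix the unit normal. Put $v=\det e>0$, $h_{ij}=e_i^ae_j^a$ and $E^i_a=v(e^{-1})^i_a$.

Let $\tau_a$ be $-i$ times the Pauli matrices, so that $\tau_a\tau_b=-\delta_{ab}+\epsilon_{abc}\tau_c$. For two-component spinors write $\langle\xi,\eta\rangle=\xi^1\eta^2-\xi^2\eta^1$. Then $\langle\tau_a\xi,\eta\rangle=-\langle\xi,\tau_a\eta\rangle$. The Grassmann derivative $\pi^i$ is the spinor defined by $\{\pi^i,\langle\psi_j,\eta\rangle\}=\delta^i_j\eta$. We also use
$$e_i=e_i^a\tau_a,\qquad E^i=E^i_a\tau_a,\qquad A_i=\tau_a\,\partial/\partial E^i_a .$$
In this section, dots and crosses act on the frame index $a$.

The constraints are those of Jacobson [10], reduced to Bianchi IX [8,11] and written in the triad representation:
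$$J_a=(E^i\times A_i)_a+\tfrac12\langle\tau_a\psi_i,\pi^i\rangle,\qquad S=A_i\pi^i+gE^i\psi_i, \tag{2.1}$$
$$R=e_kZ^k+2s\,v^{-1}E^i\psi_i,\qquad Z^k=2\kappa\psi_k+\epsilon^{klm}A_l\psi_m+g\pi^k. \tag{2.2}$$
Here $R$ is $\bar S_{A'}$ contracted with the normal, and $\kappa\ne0$ comes from the structure constants. The constant $g$ is proportional to the gravitino mass, and $\Lambda\propto g^2$. Planck's and Newton's constants have been absorbed, and $\psi_i$ has been scaled so that the same $g$ occurs in $S$ and $R$. We allow any complex $g$, which covers both signs of $\Lambda$.

The constant $s$ describes the factor ordering, and $s=0$ gives Eqs. (4)–(6) of [8]. By covariance, moving the derivatives through the triad factors can only add a multiple of $v^{-1}E^i\psi_i$ to $R$, or of $v^{-1}e_i\pi^i$ to $S$. The second addition is traded for a change of $s$ on multiplying the wave function by a power of $v$.

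A *physical state* is a function $\Psi(e,\psi)$, smooth on all triads with $v>0$, such that
$$J_a\Psi=0,\qquad S\Psi=0,\qquad R\Psi=0 .$$
The wave function in the usual metric representation is $e^w\Psi$, where
$$w=\tfrac12\kappa\,{\rm tr}\,h+s\log v. \tag{2.3}$$
From $E^l=\frac12\epsilon^{lmk}e_m\times e_k$ one has
$$e_k\epsilon^{klm}A_l=\tau_c\,\partial/\partial e_m^c+v^{-1}E^m_c\,(E^l\times A_l)_c . \tag{2.4}$$
It follows that $e^{2w}Re^{-2w}$ is the operator (2.2) with $\kappa=s=0$.

We first need the quantum algebra, whose closure at $\Lambda=0$ was found in [5]. For a commuting spinor $\xi$ put $S_\xi=\langle\xi,S\rangle$, $R_\xi=\langle\xi,R\rangle$ and $\ell_a=\langle\xi,\tau_a\xi\rangle$. We use the Fierz identities
$$\langle\xi,\tau_c\chi\rangle\tau_c\zeta=\langle\xi,\chi\rangle\zeta-2\chi\langle\xi,\zeta\rangle,\qquad
\epsilon_{abc}\langle\xi,\tau_b\chi\rangle\langle\xi,\tau_c\zeta\rangle=-\ell_a\langle\chi,\zeta\rangle. \tag{2.5}$$
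The graded commutator with $S_\xi$, written $\delta$, acts by
$$\delta\psi_i=-A_i\xi,\quad\delta\pi^i=gE^i\xi,\quad\delta E^i_a=\langle\xi,\tau_a\pi^i\rangle,\quad\delta A_i^a=-g\langle\xi,\tau_a\psi_i\rangle .$$
Since $\ell\cdot J=\ell\cdot(E^i\times A_i)-\langle\xi,\psi_i\rangle\langle\xi,\pi^i\rangle$, these give
$$S_\xi^2=-g\,\ell\cdot J,\qquad\delta\langle\xi,E^i\psi_i\rangle=-\ell\cdot J. \tag{2.6}$$
They also give $\delta(ve_k)=\epsilon_{ijk}E^i\times\delta E^j$ and $\delta Z^k=-W^k_a\tau_a\xi$, where
$$W^k_a=2\kappa A^a_k+\epsilon^{klm}(A_l\times A_m)_a-g^2E^k_a-\tfrac12g\,\epsilon^{klm}\langle\psi_l,\tau_a\psi_m\rangle .$$
Using $ve_k=\frac12\epsilon_{ijk}E^i\times E^j$ and (2.5), one finds
$$\begin{aligned}\{S_\xi,vR_\xi\}+2s\,\ell\cdot J&=(\ell\cdot E^i)\,\epsilon_{ijk}\big(E^j\cdot W^k-\langle\pi^j,Z^k\rangle\big)\\
&=(\ell\cdot E^i)\big(2\kappa L_i-2A_i\cdot J-\langle\psi_i,S\rangle\big).\end{aligned}\tag{2.7}$$
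The reorderings in the last step produce only ${\rm tr}\,\tau_a$ and traces of $\epsilon$, which vanish. The operator
$$L_i=\epsilon_{ijk}\big(E^j\cdot A_k+\langle\psi_j,\pi^k\rangle\big)$$
is the momentum constraint. It rotates the spatial indices.

To compute $R_\xi^2$ we may conjugate by $e^{2w}$ and set $\kappa=s=0$. The components of the $Z^k$ anticommute, because $\langle\xi,\tau_a\eta\rangle$ is symmetric in $\xi,\eta$. Hence $R_\xi^2=\langle\xi,[R_\xi,e_l]Z^l\rangle$. With $\lambda_c=v^{-1}E^m_c\langle\xi,\psi_m\rangle$, Eq. (2.4) gives
$$[R_\xi,e_l]=\langle\xi,\tau_c\psi_l\rangle\tau_c+\langle\xi,\psi_l\rangle+\lambda_c\tau_ce_l .$$
The contributions of the first two terms cancel by (2.5), leaving
$$R_\xi^2=\lambda_c\langle\xi,\tau_cR\rangle. \tag{2.8}$$

Call $\Psi$ *invariant* if $J_a\Psi=L_i\Psi=0$. The vectors $\ell$ span $\mathbb C^3$ and $\kappa\neq0$, so (2.7) shows that physical states are invariant.

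Define $H$ by writing the part of $\{S_\xi,vR_\eta\}$ antisymmetric in $\xi,\eta$ as $-\langle\xi,\eta\rangle H$. It commutes with $J_a$ and $L_i$. By (2.6)–(2.8), there is a basis $Q_1,\dots,Q_4$ of constant linear combinations of the components of $S$ and $vR$ such that
$$\{Q_\alpha,Q_\beta\}=2\delta_{\alpha\beta}H+\Delta_{\alpha\beta},\qquad
\Delta_{\alpha\beta}=C_{\alpha\beta}^\gamma Q_\gamma+D^a_{\alpha\beta}J_a+D'^{\,i}_{\alpha\beta}L_i. \tag{2.9}$$
The $C$'s contain no bosonic derivatives, and the $D$'s contain at most one.

The second-order part of $H$ is $v\,\partial^2/\partial e_i^a\partial E^i_a$. Lorentz-covariant functions are fixed by their values at $e=h^{1/2}$, so on them $H$ is an operator over the space of metrics. A covector on that space has the form ${\rm tr}(Pe^{-1}de)$ with $P$ symmetric. The symbol of $H$ at this covector is the scalar
$$\tfrac12({\rm tr}P)^2-{\rm tr}P^2. \tag{2.10}$$
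The corresponding Lorentzian metric is the product of the time axis $\log v$ with the complete Riemannian space $SL(3,\mathbb R)/SO(3)$. It is therefore globally hyperbolic, and $\Sigma=\{v=1\}$ is a Cauchy surface with normal $T=e_i^a\,\partial/\partial e_i^a$.

We use the following standard theorem [12]. On a globally hyperbolic manifold, a smooth linear system whose principal part is the wave operator times the identity has exactly one smooth solution with given smooth Cauchy data, and supports propagate causally. (It is stated in [12] for compactly supported data. A partition of unity and causal propagation remove that restriction.)

A physical state obeys $H\Psi=0$, so it is determined by $(\Psi,T\Psi)$ on $\Sigma$. Conversely, take invariant data for which $Q_\alpha\Psi=0$ on $\Sigma$, and solve $H\Psi=0$. The solution is invariant by uniqueness. Put $\chi_\alpha=Q_\alpha\Psi$. For any fixed $\beta\ne\alpha$ the Jacobi identity gives
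$$2[H,Q_\alpha]=-[\Delta_{\beta\beta},Q_\alpha]-2[\Delta_{\alpha\beta},Q_\beta]. \tag{2.11}$$
Apply this to $\Psi$. The left side is $2H\chi_\alpha$. Since $J_a$ and $L_i$ annihilate $\Psi$ and act on the $\chi$'s by constant matrices, the right side is a first-order operator acting on the $\chi$'s. Thus $\chi$ obeys a homogeneous system of the type covered by the theorem.

On $\Sigma$ one has $\chi=0$, and so $Q_\alpha\chi_\alpha=\frac12C^\gamma_{\alpha\alpha}\chi_\gamma=0$, with no sum on $\alpha$. The symbol of $Q_\alpha$ at $d\log v$ squares to $3/2$, by (2.9) and (2.10), and is therefore invertible. Hence $T\chi=0$ on $\Sigma$, and $\chi$ vanishes everywhere.

*Physical states thus correspond one-to-one to smooth invariant pairs $(\Psi,T\Psi)$ on $\Sigma$ which satisfy $S\Psi=R\Psi=0$ there.*

## III. THE CONSTRAINTS AT A DIAGONAL GEOMETRY

The rotations generated by $J$ and $L$ bring any triad to the form $e_i=a_i\tau_i$, $E^i=b_i\tau_i$, with $a_i>0$ and $b_i=v/a_i$. From now on $a$ and $b$ denote these three-vectors. Define
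$$\phi_i=\tau_i\psi_i,\qquad\varpi_i=\tau_i\pi^i\qquad\text{(no sum)}.$$
These obey the same anticommutation rules as $\psi_i$ and $\pi^i$. Write $\phi_x=x\cdot\phi$ and $\varpi_x=x\cdot\varpi$.

A signed permutation in $SO(3)$, combined with a compensating Lorentz rotation $\gamma\in SU(2)$, keeps the triad diagonal. It permutes the $a_i$ and the $\phi_i$ alike, and multiplies every $\phi_i$ by $\gamma$. The elements with no permutation give $\gamma=\pm1,\pm\tau_1,\pm\tau_2,\pm\tau_3$. Polynomials in the $\phi_i$ carry spin at most $3/2$, and this group of order eight has no invariant of spin $1/2$, $1$ or $3/2$. An invariant $\Psi$ is therefore a singlet in the $\phi_i$:
$$\Psi=e^{-2w}\big(U+\Psi_2[F]\big)+\Psi_4[G]+V\Omega, \tag{3.1}$$
$$\Omega=\prod_i\tfrac12\langle\phi_i,\phi_i\rangle,\qquad\Psi_2[F]=\tfrac12F_{ij}\langle\phi_i,\phi_j\rangle,\qquad\Psi_4[G]=-\tfrac12G_{ij}\langle\varpi_i,\varpi_j\rangle\Omega .$$
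The matrices $F(a)$ and $G(a)$ are symmetric. They and the scalars $U(a),V(a)$ are *equivariant*, meaning unchanged when radii and indices are permuted together. The six entries of $F$ correspond to the amplitudes of [6]. The Ansatz of [3] confines $F$ to the span of $bb^T$ and ${\rm diag}(b_i^2)$.

Conversely, any smooth equivariant $U,F,G,V$ define a smooth invariant $\Psi$, even where radii coincide. Indeed, by Cramer's rule a smooth equivariant triple can be written as $\sum_{r=0}^2c_ra_i^{2r}$. Each $c_r$ is an alternating function divided by the Vandermonde determinant, so it is smooth and symmetric. Smooth symmetric functions are smooth functions of the power sums [13], so $c_r$ is smooth in the quantities ${\rm tr}(\log h)^k$. Applied to $(F_{11},F_{22},F_{33})$ and $(F_{23}/a_1,F_{31}/a_2,F_{12}/a_3)$, this expresses $\Psi_2[F]$ as a smooth combination of the invariants
$$(h^r)_{ij}\langle\psi_i,\psi_j\rangle,\qquad\epsilon_{ijk}(h^r)_{kl}\langle\psi_i,e_l\psi_j\rangle .$$
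The same argument with $\pi^i$ in place of $\psi_i$ applies to $\Psi_4[G]$.

Invariance also fixes the off-diagonal derivatives. Write $\partial_{12}=\partial/\partial e_1^2$ and $\partial_{21}=\partial/\partial e_2^1$. Then $J_3\Psi=L_3\Psi=0$ read
$$(a_1\partial_{12}-a_2\partial_{21}+\sigma)\Psi=0,\qquad(a_2\partial_{12}-a_1\partial_{21}+\sigma')\Psi=0 .$$
Here $\sigma$ and $\sigma'$ are the derivations which send $(\phi_1,\phi_2,\phi_3)$ to $\frac12\tau_3(-\phi_1,-\phi_2,\phi_3)$ and to $-\tau_3(\phi_2,\phi_1,0)$. On a singlet, a common rotation of the $\phi_i$ may be added to $\sigma$. Hence, with $\alpha=(1,\pm1,0)$,
$$(\alpha\cdot a)(\partial_{12}\mp\partial_{21})\Psi=\langle\tau_3\phi_\alpha,\varpi_\alpha\rangle\Psi,\qquad\sigma\Psi=\langle\tau_3\phi_3,\varpi_3\rangle\Psi. \tag{3.2}$$
By (2.4), these quantities enter $R$ through
$$\tfrac12\tau_3\sum_\pm\phi_\alpha(\partial_{12}\mp\partial_{21})+a_3^{-1}\tau_3\phi_3\,\sigma$$
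and its cyclic permutations. The first relation (3.2) also holds with $(e,a)$ replaced by $(E,b)$. It enters $S$ in the same way, with $\varpi_\alpha$ as prefactor and without the $\sigma$ term.

Let $\mathcal D$ consist of the six unit vectors $(1,\pm1,0)/\sqrt2$ and their cyclic permutations. Let $\mathcal B$ consist of these and the three coordinate unit vectors. An odd spinor obeys $\chi\langle\chi,\zeta\rangle=-\frac12\langle\chi,\chi\rangle\zeta$. On invariant functions one therefore obtains
$$\begin{aligned}R&=\phi\cdot(\partial_a+2\partial_aw)+g\,\varpi_a-\frac12\sum_{n\in\mathcal B}\frac{\langle\phi_n,\phi_n\rangle\varpi_n}{n\cdot a},\\
S&=\varpi\cdot\partial_b+g\,\phi_b+\frac12\sum_{n\in\mathcal D}\frac{\langle\varpi_n,\varpi_n\rangle\phi_n}{n\cdot b},\end{aligned}\tag{3.3}$$
where $\partial_a$ and $\partial_b$ are the gradients in the coordinates $a_i$ and $b_i$. Cubic terms of this form, built on root systems, are familiar in $N=4$ mechanics [14].

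For a vector $x$ put $(x\times F)_{lj}=\epsilon_{lki}x_kF_{ij}$. The only relation among the cubic spinors $\phi_k\langle\phi_i,\phi_j\rangle$, apart from symmetry in $ij$, is that their totally symmetric part vanishes. So $\frac12c_{kij}\phi_k\langle\phi_i,\phi_j\rangle$ is faithfully represented by the traceless matrix $\epsilon_{lki}c_{kij}$. Denoting this by $\leftrightarrow$, one has
$$\varpi_x\Psi_2[F]=\phi_{Fx},\qquad\phi_x\Psi_4[G]=\varpi_{Gx}\Omega,$$
$$\phi_x\Psi_2[F]\leftrightarrow x\times F,\qquad\varpi_x\Psi_4[G]\leftrightarrow-(x\times G)^T,$$
$$\tfrac12\langle\varpi_n,\varpi_n\rangle\phi_n\Psi_2[F]=\phi_{(1-nn^T)Fn},\qquad-\tfrac12\langle\phi_n,\phi_n\rangle\varpi_n\Psi_4[G]=\varpi_{(1-nn^T)Gn}\Omega .$$
By rotational covariance it is enough to check these for $x=n=(1,0,0)$. Define
$${\rm Curl}_aF=\partial_a\times F+\sum_{\mathcal B}\frac{(n\times Fn)\,n^T}{n\cdot a},\qquad{\rm Div}_aF=\partial_a\cdot F+\sum_{\mathcal B}\frac{(1-nn^T)Fn}{n\cdot a},$$
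and define ${\rm Curl}_b$ and ${\rm Div}_b$ with $(b,\mathcal D)$ in place of $(a,\mathcal B)$. These expressions are smooth, since equivariance makes $Fn$ parallel to $n$ wherever a denominator vanishes. Level by level, the constraints become
$$\partial_aU+gFa=0,\quad{\rm Curl}_aF=ge^{2w}(a\times G)^T,\quad{\rm Div}_bF-2F\partial_bw+gUb=0, \tag{3.4}$$
$$\partial_bV+gGb=0,\quad{\rm Curl}_bG=ge^{-2w}(b\times F)^T,\quad{\rm Div}_aG+2G\partial_aw+gVa=0. \tag{3.5}$$

The next step turns the two divergence equations into equations for gradients. Put
$$N=\tfrac12aa^T-{\rm diag}(a_i^2),\quad\tilde N=bb^T-{\rm diag}(b_i^2),\quad t={\rm tr}(NF),\quad\tilde t={\rm tr}(\tilde NG).$$
Then $v\,da=N\,db$, $v\,db=\tilde N\,da$ and $dv=b\cdot da=\frac12a\cdot db$. For any symmetric $F$ and $G$,
$$\begin{aligned}v({\rm Div}_bF)_j&=\partial t/\partial a_j+(Fa)_j+N_{ik}\epsilon_{kjl}({\rm Curl}_aF)_{li},\\
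v({\rm Div}_aG)_j&=\partial\tilde t/\partial b_j+\tilde N_{ik}\epsilon_{kjl}({\rm Curl}_bG)_{li}.\end{aligned}\tag{3.6}$$

To prove the first identity, contract $N_{ik}$ with
$$\epsilon_{kjl}({\rm Curl}_aF)_{li}=\frac{\partial F_{ji}}{\partial a_k}-\frac{\partial F_{ki}}{\partial a_j}+\sum_{\mathcal B}\frac{n_i\,[n_k(Fn)_j-n_j(Fn)_k]}{n\cdot a}.$$
Let $z=\frac12(-a_1,-a_2,a_3)$. The vector $Nn/(n\cdot a)$ equals $vn/(n\cdot b)+z$ for $n=(1,\pm1,0)/\sqrt2$, and equals $-z$ for $n=(0,0,1)$. The other $n$ follow cyclically. With no sum on $j$, the contributions are as follows:

- The first derivative term and the terms in $vn/(n\cdot b)$ give $v({\rm Div}_bF)_j$.
- The terms in $z$ add up to $2a_jF_{jj}-2(Fa)_j$.
- The second derivative term gives $-\partial t/\partial a_j+(Fa)_j-2a_jF_{jj}$.

Their sum yields the first identity.

For the second, $\tilde Nn/(n\cdot b)=vn/(n\cdot a)+(0,0,b_3)$ when $n=(1,\pm1,0)/\sqrt2$. Let $y_j=(Gb)_j-b_jG_{jj}$, which is the contribution of the three coordinate vectors to $v\,{\rm Div}_aG$. The three corresponding groups of terms are $v\,{\rm Div}_aG-y$, $\ -y$ and $-\partial_b\tilde t+2y$. This completes the proof of (3.6).

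Expanding the products of $\epsilon$'s gives
$$N_{ik}\epsilon_{kjl}(a\times G)_{il}=v^{-1}(\tilde t\,b-\tilde NGb)_j,\qquad\tilde N_{ik}\epsilon_{kjl}(b\times F)_{il}=v\,(t\,a-NFa)_j. \tag{3.7}$$
Introduce the vector-valued one-forms $\mathbf F=F\,da$ and $\mathbf G=G\,db$, and the vectors
$$Y=a-2v\,\partial_bw=(1-s)a-2\kappa Na,\qquad\tilde Y=2v\,\partial_aw=2sb+2\kappa va .$$
Given the curl equations, (3.6) and (3.7) show that the divergence equations are equivalent, point by point, to
$$\begin{aligned}dt+Y\cdot\mathbf F&=ge^{2w}\,b\cdot\mathbf G-g\,(v^{-1}e^{2w}\tilde t+vU)\,dv,\\
d\tilde t+\tilde Y\cdot\mathbf G&=ge^{-2w}v^2\,a\cdot\mathbf F-2gv\,(e^{-2w}t+V)\,dv.\end{aligned}\tag{3.8}$$

Finally, the curls are covariant exterior derivatives. Put
$$\nabla=d+\Gamma,\qquad\Gamma=\sum_{\mathcal B}nn^T\,d\log(n\cdot a),$$
and define $\tilde\nabla$ likewise from $(b,\mathcal D)$. Then $(\nabla\mathbf F)_j=\frac12({\rm Curl}_aF)_{lj}\,\epsilon_{lki}\,da_k\wedge da_i$, and similarly for $\tilde\nabla\mathbf G$.

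These are Dunkl connections, which are known to be flat [15]. The argument is short. One has $d\Gamma=0$, and the residue of $\Gamma\wedge\Gamma$ on $n\cdot a=0$ is $\sum_{n'\neq n}[nn^T,n'n'^T]\,d\log(n'\cdot a)$. The vectors $n'$ which span a given plane with $n$ share the same $d\log$ there. The sum of their projectors is invariant under reflection in $n$, so it commutes with $nn^T$. Thus $\Gamma\wedge\Gamma$ has no poles. Its coefficients are rational and homogeneous of degree $-2$, so they vanish.

## IV. THE GENERAL STATE WITH A $\Lambda$-TERM

Let $\Sigma_0$ be the surface $a_1a_2a_3=1$. It is a plane in the coordinates $x_i=\log a_i$, with the isotropic point $o$ as origin. All functions and forms in this section are smooth and equivariant. Write $\mathbf F\wedge da$ for $\sum_j\mathbf F_j\wedge da_j$.

At a point of $\Sigma_0$, consider the map which sends a symmetric matrix $M$ to
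$$\big(M\,da|_{\Sigma_0},\ {\rm tr}(NM)\big). \tag{4.1}$$
The first entry lies in the five-dimensional space of vector-valued one-forms $\alpha$ with $\alpha\wedge da=0$. It vanishes only for $M\propto bb^T$, and ${\rm tr}(Nbb^T)=3/2$. So (4.1) is an isomorphism onto such pairs. The same holds with $(a,N)$ replaced by $(b,\tilde N)$, since ${\rm tr}(\tilde Naa^T)=6$. Hence $\Psi|_\Sigma$ is equivalent to the scalars $U,V,t,\tilde t$ together with one-forms on $\Sigma_0$ obeying
$$\mathbf F\wedge da=0,\qquad\mathbf G\wedge db=0. \tag{4.2}$$

On $\Sigma_0$ there is a two-form $\mu$ with $da_1\wedge da_2=b_3\mu$ and $db_1\wedge db_2=a_3\mu$, and cyclically. The constraints therefore pull back to
$$dU=-g\,a\cdot\mathbf F,\qquad dV=-g\,b\cdot\mathbf G, \tag{4.3}$$
$$\nabla\mathbf F=ge^{2w}(b\cdot\mathbf G)\wedge db,\qquad\tilde\nabla\mathbf G=ge^{-2w}(a\cdot\mathbf F)\wedge da, \tag{4.4}$$
$$dt=ge^{2w}\,b\cdot\mathbf G-Y\cdot\mathbf F,\qquad d\tilde t=ge^{-2w}\,a\cdot\mathbf F-\tilde Y\cdot\mathbf G. \tag{4.5}$$

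The remaining components of the constraints, obtained by contraction with $T$, determine $T\Psi$ and impose nothing further. For $TU$ and $TV$ this is immediate. For $TF$, choose any trial value and let $\mathcal E$ be the vector-valued two-form by which the curl equation in (3.4) fails. Both sides of that equation are traceless, so $\mathcal E\wedge da=0$. If (4.4) holds, then $\mathcal E$ pulls back to zero, and contraction with $T$ gives $(i_T\mathcal E)\wedge da=0$ on $\Sigma_0$.

Changing $TF$ by $M$ changes $i_T\mathcal E$ by $M\,da$, and changes $Tt$ by ${\rm tr}(NM)$. Since (4.1) is an isomorphism, exactly one $M$ removes both $i_T\mathcal E$ and the error in the first equation (3.8). This $M$ is smooth and equivariant. The same argument fixes $TG$. By Sec. II, *physical states correspond one-to-one to solutions of (4.2)–(4.5) on $\Sigma_0$.*

To solve these equations we need a Poincaré lemma for $\nabla$ which holds across the lines $a_i=a_j$, where $\Gamma$ has poles. First, $\nabla$ preserves smooth equivariant forms $\alpha$. This is because $n\cdot\alpha$ is odd under the reflection in such a line, so that $d(n\cdot a)\wedge(n\cdot\alpha)$ is divisible by $n\cdot a$.

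Let $X=\sum x_i\,\partial/\partial x_i$. It is tangent to these lines, so the matrix $\Gamma_X=i_X\Gamma$ is smooth. At $o$ it equals $\sum nn^T$, summed over the three vectors of type $(1,-1,0)/\sqrt2$, and so is non-negative. The operator $\mathcal L=i_X\nabla+\nabla i_X$ acts on the coefficients of an $r$-form as $X+r+\Gamma_X$. Define $\Theta(\lambda,x)$ by
$$\lambda\,\partial_\lambda\Theta=\Theta\,\Gamma_X(\lambda x),\qquad\Theta(1,x)=1 .$$
The difference $\Gamma_X(\lambda x)-\Gamma_X(0)$ and its $x$-derivatives are $O(\lambda)$, and $\Gamma_X(0)\geq0$. Gronwall's inequality in the variable $-\log\lambda$ then bounds $\Theta$ and all its $x$-derivatives for $0<\lambda\le1$, locally uniformly in $x$.

For the coefficients $y$ of an $r$-form one has
$$\partial_\lambda\big[\lambda^r\Theta\,y(\lambda x)\big]=\lambda^{r-1}\Theta\,(\mathcal Ly)(\lambda x).$$
For $r\ge1$, $\mathcal L$ is therefore invertible on smooth forms, with
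$$(\mathcal L^{-1}y)(x)=\int_0^1\lambda^{r-1}\,\Theta(\lambda,x)\,y(\lambda x)\,d\lambda. \tag{4.6}$$
The inverse preserves equivariance, and by flatness it commutes with $\nabla$. Hence $K=i_X\mathcal L^{-1}$ satisfies
$$\nabla K+K\nabla=1\qquad\text{on forms of degree}\ \ge1. \tag{4.7}$$
Every form $K\alpha$ vanishes at $o$ and is annihilated by $i_X$. Also, if $\nabla u=0$ and $u(o)=0$, then $u(x)=\Theta\,u(\lambda x)\to0$ as $\lambda\to0$, so $u=0$. The same construction gives an operator $\tilde K$ for $\tilde\nabla$, and the usual radial homotopy $K_0$ for $d$.

We also need the Leibniz rule
$$d(y\cdot\alpha)=y\cdot\nabla\alpha+\nabla^*y\wedge\alpha,\qquad\nabla^*=d-\Gamma,$$
together with
$$\nabla^*a=-2\,da,\qquad\tilde\nabla^*b=-db,\qquad\nabla^*(Na)=0,\qquad\tilde\nabla^*(va)=0. \tag{4.8}$$
The first two relations follow from $\sum_{\mathcal B}nn^T=3$ and $\sum_{\mathcal D}nn^T=2$. For the third, $(Na)_i=\frac12a_i|a|^2-a_i^3$. Its Jacobian and the matrix $\sum_{\mathcal B}nn^T(n\cdot Na)/(n\cdot a)$ both have diagonal entries $\frac12|a|^2-2a_i^2$ and off-diagonal entries $a_ia_j$. For the fourth, $va=(b_2b_3,b_3b_1,b_1b_2)$. Both corresponding matrices have zero diagonal and $(1,2)$ entry $b_3$, and cyclically.

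Now let $\mathcal C$ be the space of smooth permutation-symmetric complex functions on $\Sigma_0$, and let $\mathcal C_0$ be the subspace vanishing at $o$. On $\Sigma_0$ one has $a\cdot db=b\cdot da=0$. Equations (4.2), (4.4) and (4.8) then show that $a\cdot\mathbf F$ and $b\cdot\mathbf G$ are closed. Thus
$$a\cdot\mathbf F=dp,\qquad b\cdot\mathbf G=dq, \tag{4.9}$$
for unique $p,q\in\mathcal C_0$. The $\Lambda$-term couples $\mathbf F$ and $\mathbf G$ only through these two functions. We show next that they may be chosen freely.

Fix $p,q\in\mathcal C_0$, and put
$$\rho=ge^{2w}\,dq\wedge db,\qquad\nu=K_0(K\rho\wedge da).$$
There are no three-forms on $\Sigma_0$. By (4.7), the general solution of $\nabla\mathbf F=\rho$ is therefore $\mathbf F=K\rho+\nabla u$, with a unique vector function $u$ vanishing at $o$.

Since $\nabla u\wedge da=d(u\cdot da)$, the condition $\mathbf F\wedge da=0$ says that $u\cdot da=df-\nu$ for a unique $f\in\mathcal C_0$. Then (4.8) gives
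$$a\cdot\mathbf F=d(a\cdot u+2f)+(a\cdot K\rho-2\nu).$$
The last bracket is closed, because $a\cdot\rho=0$ implies $d(a\cdot K\rho)=2K\rho\wedge da$. It is also annihilated by $i_X$. Its Lie derivative along $X$ therefore vanishes, so the bracket is zero. Hence (4.9) is equivalent to $a\cdot u=p-2f$. The general solution for $\mathbf F$ is
$$\mathbf F=K\rho+\nabla u,\qquad u\cdot da=df-\nu,\qquad a\cdot u=p-2f. \tag{4.10}$$
Since $a$ is transverse to $\Sigma_0$, the last two equations determine $u$ algebraically for any $f\in\mathcal C_0$. They give $u(o)=0$, because symmetry forces $df(o)=0$.

In the same way, put $\tilde\rho=ge^{-2w}dp\wedge da$ and $\tilde\nu=K_0(\tilde K\tilde\rho\wedge db)$. Then
$$\mathbf G=\tilde K\tilde\rho+\tilde\nabla\tilde u,\qquad\tilde u\cdot db=d\tilde f-\tilde\nu,\qquad b\cdot\tilde u=q-\tilde f, \tag{4.11}$$
with $\tilde f\in\mathcal C_0$ arbitrary.

It remains to check that the right sides of (4.5) are closed. By (4.8), $\nabla^*Y$ is a constant multiple of $da$, and $\tilde\nabla^*\tilde Y$ is a constant multiple of $db$. On $\Sigma_0$ one also has $Y\cdot db=-2\,dw$ and $\tilde Y\cdot da=2\,dw$. Using (4.2),
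$$d(Y\cdot\mathbf F)=Y\cdot\rho=d\big(ge^{2w}dq\big),\qquad d(\tilde Y\cdot\mathbf G)=\tilde Y\cdot\tilde\rho=d\big(ge^{-2w}dp\big).$$
So there is no obstruction, and (4.3) and (4.5) integrate to
$$\begin{aligned}U&=c_1-gp,&t&=c_2+K_0\big(ge^{2w}dq-Y\cdot\mathbf F\big),\\
V&=c_3-gq,&\tilde t&=c_4+K_0\big(ge^{-2w}dp-\tilde Y\cdot\mathbf G\big),\end{aligned}\tag{4.12}$$
with arbitrary constants $c_1,\dots,c_4$. Since $\mathcal C=\mathcal C_0\oplus\mathbb C$, we have proved the main result.

*For every $g$, every $s$ and every $\kappa\ne0$, the map*
$$\Psi\longmapsto\big(p+c_1,\ f+c_2,\ q+c_3,\ \tilde f+c_4\big) \tag{4.13}$$
*is a linear isomorphism from the physical states of the Bianchi-IX model onto $\mathcal C^4$. The state with given labels is given on $\Sigma$ by (4.10)–(4.12), and it extends uniquely to a smooth solution of all the constraints on all non-degenerate Bianchi-IX geometries.*

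## V. THE LIMIT $\Lambda\to0$ AND OTHER CONSEQUENCES

The isomorphism includes $g=0$. In that case $U$ and $V$ are constants, giving the empty and filled states $e^{\mp w}$ of the metric representation [2]. The two-fermion and four-fermion levels decouple. Each carries two free functions, as one expects from the second-order equations of [5].

Now hold the four labels fixed and vary $g$. The Cauchy data constructed in Sec. IV are polynomial in $g$, and so is $H$. Treat ${\rm Re}\,g$ and ${\rm Im}\,g$ as two extra spatial coordinates, and solve
$$(H-4\,\partial_g\partial_{\bar g})\Psi=0$$
with these data, using the theorem quoted in Sec. II. The function $\partial_{\bar g}\Psi$ solves the same equation with zero data, so it vanishes. Hence $H\Psi=0$, and $\Psi$ is entire in $g$. *Every physical state at $\Lambda=0$ therefore belongs to a holomorphic family of physical states defined for all $g$.* For example, the empty state is continued by the data $U=1$, $F=G=V=0$ on $\Sigma$.

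There are also localized states with elementary data. Set all labels to zero except $f$, and let $f$ have compact support away from $o$. By (4.8), the data are
$$\mathbf F=\nabla u,\qquad t=2\kappa\,u\cdot Na,\qquad u\cdot da=df,\qquad a\cdot u=-2f, \tag{5.1}$$
with $U=V=G=0$, for every $g$. By causal propagation, these states have compact support in the anisotropy at each volume. They alone form an infinite-dimensional space.

Finally, the $\Lambda$-term ties the middle levels to the outer ones. Suppose that $g\ne0$ and that $U$ and $V$ vanish at all geometries. Then $Fa=Gb=0$, by (3.4) and (3.5). Under these conditions the definitions in Sec. III give
$$v\,a\cdot{\rm Div}_bF=-t-\sum_{i\ne j}a_ia_jF_{ij}=-2t,\qquad v\,b\cdot{\rm Div}_aG=-\tilde t-b\cdot Gb=-\tilde t .$$
The divergence equations therefore force $t=\tilde t=0$, and (3.8) gives $FY=G\tilde Y=0$. Since $\kappa\neq0$, $F$ annihilates $a$ and $Na$, while $G$ annihilates $b$ and $a$.

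Each of these pairs is independent unless $a_1=a_2=a_3$. Away from that line, $F=c\,yy^T$ for a real non-zero vector $y$ orthogonal to $a$. Then $0=t=-c\sum a_i^2y_i^2$, so $F=0$. The same argument gives $G=0$, and continuity covers the isotropic line. *For $\Lambda\ne0$, two physical states with the same empty and filled components are equal.* This fails at $\Lambda=0$.

## VI. CONCLUSION

A cosmological constant removes none of the states of the Bianchi-IX model. For every $\Lambda$, the physical states are labelled by four free symmetric functions of the anisotropy. The absence of states found in [3] reflects the restricted form of $F$ and $G$ used there, as argued in [5,8], so it gives no evidence against states of the full theory with a $\Lambda$-term. The $\Lambda$-term does mix all the even fermion levels. On a surface of constant volume, however, it acts only through the functions $p$ and $q$, and the integrability conditions which it produces hold identically.

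The classification concerns wave functions which are Lorentz scalars and are smooth at all non-degenerate triads. It does not cover solutions defined only where the radii are distinct, which in the gauge-fixed frame of [7] can have odd fermion number. Away from $\Sigma$ the states are obtained from an existence theorem, and not in closed form. No boundary condition or normalizability has been imposed. The construction of an inner product, asked for in [8], remains open, and it can now be posed directly on the free data (4.13).
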